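\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\MMr}{{\mathscr M}}
\newcommand{\fch}{{\mathbf 1}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the reconstruction formula]{A short proof of the
reconstruction formula for the Poisson equation with measure data}
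\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve the Poisson equation for the operator of a transient symmetric
Dirichlet form, with a bounded signed measure $\mu$ as datum. Klimsiak and
Rozkosz recovered the concentrated part of $\mu$ from the Poisson integrals of
$(|u|-n)^+$, and deduced that $\mu$ is diffuse exactly when $u$ lies in a space
related to Doob class (D). We give a short proof of this theorem, based on
Hunt's switching identity. It needs no stochastic calculus, no Kato inequality
and no inverse maximum principle. We then prove the description of the space
by class (D) and the reconstruction formula in terms of energy.
\end{abstract}

\maketitle

\noindent{\sc MSC-Classification}: 35R06, 31C25, 60J45.

\section{Introduction}
\label{sec1}

Let $G_D$ be the Green function of a bounded domain $D\subset\BR^d$, $d\ge2$,
and let $\mu$ be a bounded signed measure on $D$. The potential $u=G_D\mu$
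solves
\begin{equation}
\label{eq1.1}
-\Delta u=\mu\quad\mbox{in }D,\qquad u|_{\partial D}=0.
\end{equation}
Write $\mu=\mu_d+\mu_c$, where the diffuse part $\mu_d$ vanishes on sets of
capacity zero and the concentrated part $\mu_c$ is carried by such a set. By the
work of Dal Maso, Murat, Orsina and Prignet \cite{DMOP}, one can read off
$\mu_c^+$ from the energy of $u$ on the sets $\{n\le u\le2n\}$. Klimsiak and
Rozkosz \cite{KR} found a formula which involves only the Poisson kernels $P_V$
of open sets $V\subset D$. If $\rho>0$ is a probability density with bounded
potential, then
\begin{equation}
\label{eq1.2}
\lim_{n\to\infty}\sup_V\int_D\rho\,P_V(|u|-n)^+\,dx=\int_DG_D\rho\,d|\mu_c|.
\end{equation}
The quasi continuous functions for which the left-hand side vanishes form their
space $\DD^{1,c}(D)$, so that
\begin{equation}
\label{eq1.3}
\mu_c=0\quad\Longleftrightarrow\quad u\in\DD^{1,c}(D).
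\end{equation}
Their main theorem \cite[Theorem 5.8]{KR} establishes \eqref{eq1.2} and
\eqref{eq1.3}, with $V$ ranging over quasi open sets, for the problem
\begin{equation}
\label{eq1.4}
-Lu=\mu\quad\mbox{in }D,\qquad u=0\quad\mbox{on }E\setminus D.
\end{equation}
Here $L$ is the generator of any transient regular symmetric Dirichlet form on
$L^2(E;m)$, local or not, which has a Green function on $D$.

The proof in \cite{KR}, the only one we know of, represents $u$ as a
probabilistic solution by means of additive functionals, local martingales and
reducing sequences. It then finds the equation solved by $(u-n)^+$. For this it
relies on Kato's inequality and the inverse maximum principle for Dirichlet
operators from \cite{K1}, which extend results of \cite{BP,DP}. Passing from
quasi open to open sets takes a further argument, based on optimal stopping and
a Feller condition.

In this paper we prove the theorem directly (Theorem \ref{th4.2}). In the case
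of \eqref{eq1.1} the argument runs as follows. With $w=G_D|\mu|$, the ordinary
maximum principle gives
\[
(|u|-n)^+\le G_D(\fch_{\{w\ge n\}}|\mu|),
\]
and hence the upper bound in \eqref{eq1.2}. For the lower bound one has to
exclude cancellation between $\mu_c^+$ and $\mu_c^-$. We take compact polar sets
$K^\pm$ carrying most of $\mu_c^\pm$ and obtain $V$ by removing a small
neighbourhood of each. The harmonic measure of $V$, averaged with the density
$\rho$, splits into two pieces of small mass, one near each set. Their potentials
tend to $\fch_{K^\pm}G_D\rho$ as the neighbourhoods shrink. It remains to
integrate $u$ against the first piece and $-u$ against the second.

Apart from textbook properties of Hunt processes, this uses only Hunt's
switching identity, whose short proof we include. The sets $V$ are open by
construction, so no Feller condition is needed. We also do not need the
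assumption of \cite{KR} that the process leaves $D$ in finite time.

Several ingredients have a history. The three lemmas of Section \ref{sec3} are
classical. The limit of the reduced functions of $(u-n)^+$ was introduced by
Arsove and Leutwiler \cite{AL} to define quasi-boundedness, and for $\mu\ge0$
the equivalence \eqref{eq1.3} belongs to that circle of ideas; see also
Fitzsimmons and Getoor \cite{FG}. Test functions which concentrate on a compact
polar set and have a Laplacian of small total mass appear in Brezis, Marcus and
Ponce \cite{BMP}. What we add is the observation that splitting one harmonic
measure yields such test functions for both signs at once, and that they give
the exact constant in \eqref{eq1.2}.

The proof of the main theorem occupies Sections \ref{sec3} and \ref{sec4}.
Sections \ref{sec5} and \ref{sec6} are not used in it. They treat the two
companion results of \cite{KR}: the description of $\DD^{1,c}(D)$ by class (D)
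and the extension of the energy formula of \cite{DMOP}. Section \ref{sec7}
contains an example and two remarks.

\section{Preliminaries}
\label{sec2}

\subsection{Dirichlet forms and Markov processes}
Let $E$ be a locally compact separable metric space, $m$ a Radon measure on $E$
with full support, and $\EE$ a transient regular symmetric Dirichlet form on
$L^2(E;m)$. We fix a nonempty open set $D\subset E$ and work only with the part
$\EE^D$ of $\EE$ on $D$ and its Hunt process $(X,\BP_x)$. On $D$ the quasi
notions of $\EE$ and $\EE^D$ agree \cite[Section 4.4]{FOT}. The lifetime of $X$
is $\zeta$, and the cemetery $\partial$ is the point at infinity of $D$.
Functions vanish at $\partial$, stopping times may be infinite, and
$X_\infty=\partial$.

As in \cite{KR}, we assume the absolute continuity condition:
$\BP_x(X_t\in\cdot)\ll m$ on $D$ for all $t>0$ and $x\in D$. The potential
operator $Rf(x)=\BE_x\int_0^\infty f(X_t)\,dt$ then has a symmetric Borel density
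$r(x,y)$ which is excessive in each variable \cite[Lemma 4.2.4]{FOT}. We write
$\la f,\beta\ra=\int_Df\,d\beta$. For positive measures $\beta,\gamma$, the
function $R\beta=\int_Dr(\cdot,y)\,\beta(dy)$ is excessive and
\begin{equation}
\label{eq2.1}
\la R\beta,\gamma\ra=\la R\gamma,\beta\ra.
\end{equation}
By transience, $Rg<\infty$ a.e.\ for some strictly positive $g\in L^1(D;m)$.

For a nearly Borel set $B\subset D$ put
\[
\sigma_B=\inf\{t>0:X_t\in B\},\qquad H_Bf(x)=\BE_xf(X_{\sigma_B}).
\]
The swept measure $\beta H_B$ is defined by
$\la f,\beta H_B\ra=\la H_Bf,\beta\ra$. The Poisson kernel of $V\subset D$,
acting on functions which vanish outside $D$, is $P_V=H_{D\setminus V}$. We use
the following standard facts.
\begin{enumerate}[(P1)]
\item If $s$ is excessive, then $s$ is Borel, $s(X)$ is a.s.\ right continuous,
$\BE_xs(X_\tau)\le s(x)$ for every stopping time $\tau$, and $H_Bs$ is excessive
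\cite[Sections II.2, III.5]{BG}.
\item A Borel set $N\subset D$ has capacity zero if and only if it is polar,
i.e.\ $\BP_x(\sigma_N<\infty)=0$ for all $x\in D$. An excessive function which is
finite a.e.\ is finite q.e.\ and quasi continuous
\cite[Theorems 4.1.2, 4.2.1, 4.6.1]{FOT}.
\item For every $x\in D$, $\BP_x$-a.s., $X_t\to\partial$ as $t\to\infty$.
\end{enumerate}
For q.e.\ $x$, (P3) is a consequence of transience \cite[Theorem 3.5.2]{CF}, and
it is trivial under the assumption $\zeta<\infty$ made in \cite{KR}. It extends
to every $x$ by the Markov property at time $1$ and absolute continuity.

\subsection{Measures and function spaces}
$\MMr_b(D)$ is the space of bounded signed Borel measures on $D$. A measure
$\mu\in\MMr_b(D)$ is \emph{diffuse} if $|\mu|$ charges no polar set. In general
$\mu=\mu_d+\mu_c$, where $\mu_d$ is diffuse and $\mu_c=\fch_N\mu$ for a Borel
polar set $N$ (take one of maximal $|\mu|$-measure). We call a measure $\nu$
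\emph{admissible} if it is positive, finite and diffuse, and $R\nu$ is bounded.
In that case $X$ avoids any given polar set at all times $t\ge0$,
$\BP_\nu$-a.s.

A \emph{weight} is a Borel function $\rho>0$ on $D$ with $\int_D\rho\,dm=1$.
Let $\OO$ be the family of open subsets of $D$, and $\OO_q$ that of nearly Borel
quasi open ones. Following \cite{KR}, we put
\[
\|v\|_{\DD^1_\rho}=\sup_{V\in\OO_q}\int_D\rho\,P_V|v|\,dm,
\]
and let $\DD^{1,c}_\rho(D)$ be the set of quasi continuous $v$ such that
$\|(|v|-n)^+\|_{\DD^1_\rho}\to0$ as $n\to\infty$. The union of these spaces over
all weights is $\DD^{1,c}(D)$. Changing $v$ on a polar set does not affect the
norm, so we take quasi continuous functions to be Borel.

\section{Swept measures and Poisson kernels}
\label{sec3}

We begin with Hunt's switching identity (cf.\ \cite[Theorem VI.1.16]{BG}).

\begin{lemma}
\label{lem3.1}
$R(\beta H_B)=H_BR\beta$ on $D$ for every Borel set $B\subset D$ and every finite
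positive measure $\beta$.
\end{lemma}
\begin{proof}
We have to show that $q(x,y)=\BE_xr(X_{\sigma_B},y)$ is symmetric. By the strong
Markov property, $q$ is a density of the kernel
\[
H_BRf(x)=Rf(x)-\BE_x\int_0^{\sigma_B}f(X_t)\,dt.
\]
The process killed at $\sigma_B$ is $m$-symmetric \cite[Lemma 4.1.3]{FOT}, so
$q(x,y)=q(y,x)$ for $m\otimes m$-a.e.\ $(x,y)$. Apply the semigroup at time $t$
in both variables and let $t\downarrow0$. Since $q$ is excessive in each
variable, the equality follows everywhere.
\end{proof}

The next lemma is a form of the maximum principle.

\begin{lemma}
\label{lem3.2}
If $\beta$ is a finite positive measure and $n>0$, then
$R(\fch_{\{R\beta<n\}}\beta)\le n$ on $D$.
\end{lemma}
\begin{proof}
Put $B=\{R\beta<n\}$ and $\gamma=\fch_B\beta$. Since $R\beta(X)$ is right
continuous, $R\beta(X_{\sigma_B})\le n$, and $\sigma_B=0$ when $X$ starts in $B$.
Thus $\gamma H_B=\gamma$, and Lemma \ref{lem3.1} gives
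$R\gamma=H_BR\gamma\le H_BR\beta\le n$.
\end{proof}

In particular, the a.e.\ positive function $\sum_n2^{-n}\fch_{\{Rg<n\}}g$ has a
bounded potential. We can therefore fix a weight $\rho_0$ such that $R\rho_0$ is
bounded.

\begin{lemma}
\label{lem3.3}
If compact sets $B_k\subset D$ decrease to a polar set $K$, then
$H_{B_k}1(x)\to0$ for every $x\in D\setminus K$.
\end{lemma}
\begin{proof}
The times $\sigma_{B_k}$ increase to a limit $\sigma$, which is $\BP_x$-a.s.\
positive because $x\notin B_k$ for large $k$. The limit of $H_{B_k}1(x)$ is the
probability that all $\sigma_{B_k}$ are finite. On this event
$X_{\sigma_{B_k}}\in B_k\subset B_1$, so $\sigma<\infty$ by (P3), and
$X_\sigma=\lim_kX_{\sigma_{B_k}}\in K$ by quasi-left continuity. As $K$ is polar,
the event is null.
\end{proof}

\section{Reconstruction from harmonic measures}
\label{sec4}

From now on $\mu\in\MMr_b(D)$ and $w=R|\mu|$. By \eqref{eq2.1},
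$\la w,\nu\ra<\infty$ for every admissible $\nu$. Taking $\nu=\rho_0m$ and using
(P2), we see that $\{w=\infty\}$ is polar and that $R\mu^\pm$ are quasi
continuous. The \emph{integral solution} of \eqref{eq1.4} is the quasi continuous
function
\[
u=R\mu^+-R\mu^-,
\]
which we set equal to zero on $\{w=\infty\}$ and outside $D$. The main theorem
follows from an estimate which holds at each level $n$.

\begin{proposition}
\label{prop4.1}
For every admissible $\nu$ and every $n>0$,
\begin{equation}
\label{eq4.1}
\la R\nu,|\mu_c|\ra\le\sup_{V\in\OO}\la P_V(|u|-n)^+,\nu\ra
\le\sup_{V\in\OO_q}\la P_V(|u|-n)^+,\nu\ra
\le\int_{\{w\ge n\}}R\nu\,d|\mu|.
\end{equation}
Moreover,
\begin{equation}
\label{eq4.2}
\la R\nu,\mu_c^+\ra\le\sup_{V\in\OO}\la P_V(u-n)^+,\nu\ra.
\end{equation}
\end{proposition}
\begin{proof}
Let $s=R(\fch_{\{w\ge n\}}|\mu|)$. By Lemma \ref{lem3.2}, $|u|\le w\le n+s$.
Hence $P_V(|u|-n)^+\le P_Vs\le s$ for every $V$, and \eqref{eq2.1} gives the last
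inequality in \eqref{eq4.1}. The middle one is trivial.

To prove the first, take a Hahn decomposition $N=N^+\cup N^-$ of the polar set
carrying $\mu_c$, so that $\mu_c^\pm=\pm\fch_{N^\pm}\mu$. Fix compact sets
$K^\pm\subset N^\pm$. Choose compact neighbourhoods $B_k^\pm\subset D$ of $K^\pm$
which decrease to $K^\pm$ and satisfy $B_1^+\cap B_1^-=\emptyset$. Put
\[
p=R\nu,\qquad B_k=B_k^+\cup B_k^-,\qquad V_k=D\setminus B_k\in\OO,
\]
and write $\nu H_{B_k}=\nu_k^++\nu_k^-$, where $\nu_k^\pm$ is carried by
$B_k^\pm$. By Lemma \ref{lem3.1},
\begin{equation}
\label{eq4.3}
R\nu_k^++R\nu_k^-=H_{B_k}p\le p,\quad\mbox{with equality on }K^+\cup K^-,
\end{equation}
because $K^+\cup K^-$ lies in the interior of $B_k$.

If $X_{\sigma_{B_k}}\in B_k^\pm$, then $\sigma_{B_k}=\sigma_{B_k^\pm}$. Therefore
$\nu_k^\pm\le\nu H_{B_k^\pm}$. Since $\nu(K^\pm)=0$, Lemmas \ref{lem3.1} and
\ref{lem3.3} give
\[
\nu_k^\pm(D)\le\la H_{B_k^\pm}1,\nu\ra\to0,\qquad
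R\nu_k^\pm\le H_{B_k^\pm}p\le\|p\|_\infty H_{B_k^\pm}1\to0
\quad\mbox{on }D\setminus K^\pm.
\]
Together with \eqref{eq4.3}, this shows that $R\nu_k^\pm\to\fch_{K^\pm}p$
boundedly and at every point of $D$. As $\la w,\nu_k^\pm\ra<\infty$, we obtain
from \eqref{eq2.1} and dominated convergence that
\begin{align*}
\la P_{V_k}(|u|-n)^+,\nu\ra
&\ge\la u-n,\nu_k^+\ra+\la-u-n,\nu_k^-\ra\\
&=\la R\nu_k^+-R\nu_k^-,\mu\ra-n\nu_k^+(D)-n\nu_k^-(D)
\longrightarrow\int_{K^+\cup K^-}p\,d|\mu_c|.
\end{align*}
By inner regularity, the supremum of the last integral over $K^\pm$ is
$\la p,|\mu_c|\ra$. This proves \eqref{eq4.1}. If $K^-=B_k^-=\emptyset$, the last
display holds with $(u-n)^+$ on the left, which proves \eqref{eq4.2}.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.8]{KR}}]
\label{th4.2}
Let $u$ be the integral solution of \eqref{eq1.4} with $\mu\in\MMr_b(D)$.
\begin{enumerate}[\rm(i)]
\item If $\rho$ is a weight and $R\rho$ is bounded, then
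\begin{equation}
\label{eq4.4}
\lim_{n\to\infty}\|(|u|-n)^+\|_{\DD^1_\rho}=\int_DR\rho\,d|\mu_c|.
\end{equation}
The same is true with $\OO$ in place of $\OO_q$ in the definition of the norm.
\item The measure $\mu$ is diffuse if and only if $u\in\DD^{1,c}(D)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take $\nu=\rho m$ in \eqref{eq4.1}. As $n\to\infty$, the right-hand side
decreases to $\int_{\{w=\infty\}}R\rho\,d|\mu|$. This is at most
$\la R\rho,|\mu_c|\ra$, because $\{w=\infty\}$ is polar.

(ii) If $\mu_c=0$, then $u\in\DD^{1,c}_{\rho_0}(D)$ by (i). Conversely, let
$u\in\DD^{1,c}_\rho(D)$ for some weight $\rho$. The measure
$\nu=(\rho\wedge\rho_0)m$ is admissible, and \eqref{eq4.1} gives
$\la R\nu,|\mu_c|\ra\le\|(|u|-n)^+\|_{\DD^1_\rho}\to0$. Since $R\nu>0$ everywhere
on $D$, we get $\mu_c=0$.
\end{proof}

\section{The space \texorpdfstring{$\DD^{1,c}$}{D1c} and Doob class (D)}
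\label{sec5}

Here we recover the descriptions of $\DD^{1,c}(D)$ given in
\cite[Section 4.2]{KR}. We say that $v(X)$ is of class (D) if the variables
$v(X_\tau)$, with $\tau$ a stopping time, are uniformly integrable. FVP is the
set of increasing convex $\varphi:\BR^+\to\BR^+$ with $\varphi(0)=0$ and
$\varphi(t)/t\to\infty$ as $t\to\infty$. We need two more standard facts
\cite[Lemma 2.1.4, Theorems 4.1.3, 4.2.2, A.2.6]{FOT}.
\begin{enumerate}
\item[(P4)] Let $f$ be quasi continuous. If $f\ge0$ a.e., then $f\ge0$ q.e. For
q.e.\ $x$, $\BP_x$-a.s., $f(X)$ is right continuous and has the left limit
$f(X_{t-})$ at each $t>0$ with $X_{t-}\in D$.
\item[(P5)] If $B\subset D$ is Borel, then $\BP_x(\sigma_B=0)=1$ for q.e.\
$x\in B$.
\end{enumerate}
The use of the sets $\{f<cs\}$ in the next proof is a well-known device from
the theory of reduced functions and optimal stopping (see
\cite[Chapter II]{EK}).

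\begin{lemma}
\label{lem5.1}
For each quasi continuous $f\ge0$ there is an excessive function $s_f$ such that
$s_f(x)=\sup_\tau\BE_xf(X_\tau)$ for q.e.\ $x$, and
$\|f\|_{\DD^1_\rho}=\int_Ds_f\rho\,dm$ for every weight $\rho$.
\end{lemma}
\begin{proof}
First let $f$ be bounded. The bounded excessive functions which dominate $f$
a.e.\ form a class closed under minima. This class has a least element $s$: take
a decreasing sequence minimizing the integral against $\rho_0m$, and pass to the
excessive regularization of its limit. By (P4) the set $\{f>s\}$ is polar, and
for $x$ outside it $\BE_xf(X_\tau)\le s(x)$ for all $\tau$.

Fix $c\in(0,1)$ and let $V=\{f<cs\}\in\OO_q$. The excessive function
$cs+(1-c)P_Vs$ exceeds $f$ on $V$, and by (P5) it equals $s$ q.e.\ outside $V$.
By minimality it dominates $s$, that is, $P_Vs\ge s$. Right continuity of $f(X)$
and $s(X)$ now gives $P_Vf\ge cP_Vs\ge cs$ q.e. Letting $c\uparrow1$ along a
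sequence, we obtain both assertions with $s_f=s$. For general $f$ take the
increasing limit $s_f=\lim_ks_{f\wedge k}$ and interchange suprema.
\end{proof}

\begin{theorem}
\label{th5.2}
For a quasi continuous $v$ and a weight $\rho$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $v\in\DD^{1,c}_\rho(D)$;
\item $\|\varphi(|v|)\|_{\DD^1_\rho}<\infty$ for some
$\varphi\in\mathrm{FVP}$;
\item $v(X)$ is of class {\rm(D)} under $\BP_{\rho m}$.
\end{enumerate}
Moreover, $v\in\DD^{1,c}(D)$ if and only if $v(X)$ is of class {\rm(D)} under
$\BP_x$ for q.e.\ $x\in D$.
\end{theorem}
\begin{proof}
A family of random variables $\xi$ is uniformly integrable if and only if
$\sup_\xi\BE(|\xi|-n)^+\to0$. Thus (a) says that the variables
$v(X_{\sigma_{D\setminus V}})$, $V\in\OO_q$, are uniformly integrable under
$\BP_{\rho m}$. This follows from (c), and it is equivalent to (b) by the theorem
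of de la Vall\'ee Poussin.

Let $s_n=s_{(|v|-n)^+}$, $n\ge0$. This sequence decreases. If (a) holds, then
$\int s_n\rho\,dm\to0$ by Lemma \ref{lem5.1}, which gives (c). Moreover, along a
subsequence the excessive function $\sum_ks_{n_k}$ is finite a.e., hence q.e. So
$s_n\to0$ q.e., which means that $v(X)$ is of class (D) under $\BP_x$ for q.e.\
$x$. Conversely, the latter property implies that $s_0<\infty$ and $s_n\to0$
q.e. Then (a) holds for any weight $\rho$ with $\int s_0\rho\,dm<\infty$.
\end{proof}

\section{Reconstruction from the energy}
\label{sec6}

We now deduce \cite[Theorem 6.2]{KR} from \eqref{eq4.2}. As in \cite{KR}, the
energy is produced by It\^o's formula for a convex function of $Y=u(X)$. Since
\eqref{eq4.2} holds for signed measures, no reduction to $u\ge0$ is required.

Let $J$ and $\kappa_D$ be the jump measure and the killing measure in the
Beurling--Deny decomposition of $\EE^D$. As in \cite{KR}, $\Gamma_c(u,u)$ is the
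Revuz measure of $[Y]^c$, the continuous part of the quadratic variation of $Y$.
Let $\nu$ be admissible and $p=R\nu$. Let $f\ge0$ and $F\ge0$ be Borel functions
on $D$ and $D\times D$, with $F=0$ on the diagonal. The Revuz correspondence and
the L\'evy system formula \cite[Theorems 5.1.3, 5.3.1]{FOT} give
\begin{gather}
\label{eq6.1}
\BE_\nu\int_0^\infty f(X_t)\,d[Y]^c_t=\la fp,\Gamma_c(u,u)\ra,\qquad
\BE_\nu[f(X_{\zeta-});\zeta<\infty]=\la fp,\kappa_D\ra,\\
\label{eq6.2}
\BE_\nu\sum_{0<t<\zeta}F(X_t,X_{t-})=2\iint F(x,y)p(y)\,J(dx,dy).
\end{gather}
We also use the Doob--Meyer decomposition $Z=M-A$ of a nonnegative right
continuous supermartingale \cite[Chapter III]{P}. Here $A$ is increasing,
$A_0=0$, $\BE A_\infty\le\BE Z_0$, and $M$ is a nonnegative local martingale,
hence a supermartingale.

\begin{lemma}
\label{lem6.1}
If $s$ is bounded and excessive and $\nu$ is admissible, then the quantities
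\[
\la w,\kappa_D\ra,\qquad
\iint(w(x)+w(y))(s(x)-s(y))^2J(dx,dy),\qquad
\BE_\nu[|Y_{\zeta-}|;\zeta<\infty]
\]
are finite.
\end{lemma}
\begin{proof}
Suppose that $\beta\ge0$ satisfies $\la R\nu,\beta\ra\le c\,\nu(D)$ for all
admissible $\nu$. Then the excessive function $R\beta$ is at most $c$ a.e., hence
everywhere, and so $\la w,\beta\ra\le c|\mu|(D)$. By \eqref{eq6.1} this applies
to $\beta=\kappa_D$. By \eqref{eq6.2} it applies to
$\beta(dy)=\int_{x\in D}(s(x)-s(y))^2J(dx,dy)$. Indeed, for $Z=s(X)=M-A$ the
identity $[Z]=Z^2-Z_0^2-2\int Z_-\,dZ$ gives
$\BE_x[Z]_\infty\le3\|s\|_\infty^2$. As $J$ is symmetric, the first two
quantities are finite.

In the third, the event $\{X_{\zeta-}\in D\}$ contributes at most
$\la wR\nu,\kappa_D\ra$, by (P4) and \eqref{eq6.1}. On
$\{\zeta<\infty,\,X_{\zeta-}=\partial\}$, the exit times from relatively compact
open sets exhausting $D$ are smaller than $\zeta$ and increase to $\zeta$. By
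Fatou's lemma and (P1), this event contributes at most $\la w,\nu\ra$.
\end{proof}

The next lemma lets us pass from potentials to continuous test functions. A
different approximation by differences of excessive functions serves this
purpose in \cite[Section 4]{K2}.

\begin{lemma}
\label{lem6.2}
For $V\in\OO$ there are admissible $\nu_j,\nu_j'$ such that the functions
$\psi_j=R\nu_j-R\nu_j'$ take values in $[0,1]$, increase to $1$ on $V$ and vanish
outside $\overline V$. If $V=D$, then $\nu_j'=0$.
\end{lemma}
\begin{proof}
Let $\sigma=\sigma_{D\setminus V}$, $a_t=\int_0^t\rho_0(X_{t'})\,dt'$ and
$\psi_j(x)=1-\BE_xe^{-ja_\sigma}$. The three pointwise properties are clear. Put
$f_j=j\rho_0(1-\psi_j)$. By the Markov property,
\[
\psi_j(x)=\BE_x\int_0^\sigma j\rho_0(X_t)e^{-j(a_\sigma-a_t)}\,dt
=\BE_x\int_0^\sigma f_j(X_t)\,dt=Rf_j(x)-P_VRf_j(x).
\]
By Lemma \ref{lem3.1} we may take $\nu_j=f_jm$ and
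$\nu_j'=\nu_jH_{D\setminus V}$.
\end{proof}

For $a,b\in\BR$ put $S_n(a)=(a\wedge2n)\vee n$ and
\[
\theta_n(a,b)=2\big(S_n(a)-S_n(b)\big)\big(2a-S_n(a)-S_n(b)\big).
\]

\begin{theorem}
\label{th6.3}
For every $\eta\in C_b(D)$, as $n\to\infty$,
\begin{align*}
\frac1{2n}\Big[\int_{\{n\le u\le2n\}}\eta\,d\Gamma_c(u,u)
&+\iint\eta(x)\theta_n(u(x),u(y))\,J(dx,dy)\\
&+\int_D\eta\,\theta_n(u,0)\,d\kappa_D\Big]\to\int_D\eta\,d\mu_c^+.
\end{align*}
\end{theorem}
\begin{proof}
Let $\Phi_n$ be the convex function with $\Phi_n(0)=0$ and $\Phi_n'=(S_n-n)/n$.
Then $0\le\Phi_n'\le1$, $(a-2n)^+\le\Phi_n(a)\le(a-n)^+$, and
\[
d_n(a,b):=\Phi_n(a)-\Phi_n(b)-\Phi_n'(b)(a-b)
=\frac1n\int_{S_n(b)}^{S_n(a)}(a-t)\,dt=\frac{\theta_n(a,b)}{4n}.
\]
In particular,
\begin{equation}
\label{eq6.3}
0\le d_n(a,b)\le|a-b|,\qquad d_n(a,b)=0\quad\mbox{for }n\ge a\vee b.
\end{equation}
By Lemma \ref{lem6.1} and dominated convergence, the term with $\kappa_D$ tends
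to zero, so the normalization of $\kappa_D$ plays no role. Define a positive
measure $\Lambda_n$ on $D\times D$ by
\[
\int F\,d\Lambda_n=\frac1{2n}\int_{\{n\le u\le2n\}}F(x,x)\,\Gamma_c(u,u)(dx)
+2\iint F(x,y)d_n(u(x),u(y))\,J(dx,dy),
\]
and let $\lambda_n^1,\lambda_n^2$ be its marginals in $x$ and in $y$. We must
show that $\lambda_n^1\to\mu_c^+$ weakly.

\emph{Step 1.} Let $\nu$ be admissible and $p=R\nu$. We claim that
\begin{equation}
\label{eq6.4}
\la p,\mu_c^+\ra-o(1)\le\la p,\lambda_n^2\ra
\le\int_D\min\{p,\|p\|_\infty w/n\}\,d\mu^+.
\end{equation}
We may assume that $\nu(D)=1$. Under $\BP_\nu$ we have $Y=Z-Z'$, where
$Z=R\mu^+(X)=M-A$ and $Z'=R\mu^-(X)=M'-A'$ are nonnegative supermartingales.
Consider the increasing process
\[
C_T=\frac1{2n}\int_0^T\fch_{[n,2n]}(Y_t)\,d[Y]^c_t
+\sum_{0<t\le T}d_n(Y_t,Y_{t-}).
\]
By (P4), \eqref{eq6.1} and \eqref{eq6.2},
\[
\BE_\nu C_\infty=\la p,\lambda_n^2\ra+\BE_\nu[d_n(0,Y_{\zeta-});\zeta<\infty].
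\]
The last term is nonnegative, and it tends to zero by \eqref{eq6.3} and Lemma
\ref{lem6.1}. So it suffices to prove \eqref{eq6.4} with $\BE_\nu C_\infty$ in
the middle. Let $T_j\uparrow\infty$ be bounded stopping times which reduce the
local martingale $\int\Phi_n'(Y_-)\,d(M-M')$. It\^o's formula holds for functions
with an absolutely continuous derivative \cite[Section IV.7]{P}. For a stopping
time $T\le T_j$ it gives
\begin{equation}
\label{eq6.5}
\BE_\nu C_T=\BE_\nu\Big[\Phi_n(Y_T)-\Phi_n(Y_0)
+\int_0^T\Phi_n'(Y_{t-})\,d(A-A')_t\Big].
\end{equation}
Take $T=\sigma_{D\setminus V}\wedge T_j$ with $V\in\OO$ and let $j\to\infty$. By
Fatou's lemma,
\[
\la P_V(u-2n)^+,\nu\ra\le\BE_\nu C_\infty
+\BE_\nu\Big[\Phi_n(Y_0)+\int_0^\infty\Phi_n'(Y_{t-})\,dA'_t\Big].
\]
The last term does not depend on $V$ and tends to zero by dominated convergence.
The lower bound in \eqref{eq6.4} thus follows from \eqref{eq4.2}.

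For the upper bound let $B=\{w>n\}$ and $\sigma=\sigma_B$. Then $\Phi_n(Y_t)=0$
for $t<\sigma$, and $\Phi_n'(Y_{t-})=0$ for $0<t\le\sigma$. Since
$\Phi_n(Y)\le Z$ and $M=Z+A$ is a supermartingale, \eqref{eq6.5} and Lemma
\ref{lem3.1} give
\[
\BE_\nu C_{T_j}\le\BE_\nu[Z_{T_j}+A_{T_j}-A_\sigma;\sigma\le T_j]
\le\BE_\nu R\mu^+(X_\sigma)=\la H_Bp,\mu^+\ra.
\]
Finally, $H_Bp\le p$ and $nH_B1\le H_Bw\le w$. This proves \eqref{eq6.4}.

Since $\{w=\infty\}$ is polar, \eqref{eq6.4} implies that
$\la p,\lambda_n^2\ra\to\la p,\mu_c^+\ra$. Applying the upper bound to
$p=\psi_j\uparrow1$ (Lemma \ref{lem6.2} with $V=D$), we also get
\begin{equation}
\label{eq6.6}
\Lambda_n(D\times D)\le\int_D\min\{1,w/n\}\,d\mu^+
\to\mu^+(\{w=\infty\})\le\mu_c^+(D).
\end{equation}

\emph{Step 2.} By the Cauchy--Schwarz inequality,
\[
\la p,\lambda_n^1-\lambda_n^2\ra^2\le2\Lambda_n(D\times D)
\iint(p(x)-p(y))^2d_n(u(x),u(y))\,J(dx,dy).
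\]
This tends to zero by \eqref{eq6.3}, \eqref{eq6.6} and Lemma \ref{lem6.1}. Hence
$\la R\nu,\lambda_n^1\ra\to\la R\nu,\mu_c^+\ra$ for all admissible $\nu$. Now let
$U,V\in\OO$ with $\overline V\subset U$, and take $\psi_j$ from Lemma
\ref{lem6.2}. Then
\[
\liminf_{n\to\infty}\lambda_n^1(U)
\ge\sup_j\lim_{n\to\infty}\la\psi_j,\lambda_n^1\ra
=\sup_j\la\psi_j,\mu_c^+\ra\ge\mu_c^+(V).
\]
Letting $V\uparrow U$ gives $\liminf_n\lambda_n^1(U)\ge\mu_c^+(U)$. Together with
\eqref{eq6.6}, this is the portmanteau criterion for weak convergence.
\end{proof}

\section{An example and further remarks}
\label{sec7}

\begin{example}
Let $E=D$ be a bounded domain in $\BR^d$ and
$\EE(v,v)=\int_D|\nabla v|^2\,dx$ on $H^1_0(D)$. Then $R=G_D$, and Theorem
\ref{th4.2}(i) with open sets is \eqref{eq1.2}. The constant weight has a bounded
potential. Hence, by the theorem of de la Vall\'ee Poussin, $\mu$ is diffuse if
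and only if $\sup_{V\in\OO}\|P_V\varphi(|u|)\|_{L^1(D)}<\infty$ for some
$\varphi\in\mathrm{FVP}$. This is the form in which \eqref{eq1.3} appears in the
introduction of \cite{KR}.
\end{example}

\begin{remark}
Formula \eqref{eq4.4} holds for every weight with $\la R\rho,|\mu|\ra<\infty$.
Indeed, the upper bound in \eqref{eq4.1} does not use boundedness of $R\nu$, and
the lower bound follows on taking $\nu=(\rho\wedge j\rho_0)m$ and letting
$j\to\infty$. Some integrability is necessary. If $\mu\ge0$ is diffuse and
$\int_Du\rho\,dm=\infty$, then the choice $V=\emptyset$ makes the left-hand side
of \eqref{eq4.4} infinite, while the right-hand side is zero.
\end{remark}

\begin{remark}
The inverse maximum principle for integral solutions, which is an input to the
proof in \cite{KR}, is here a consequence. If $u\ge0$ q.e., then \eqref{eq4.2}
applied to $-\mu$ and $\nu=\rho_0m$ gives $\la R\rho_0,\mu_c^-\ra=0$, so
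$\mu_c\ge0$.
\end{remark}

\end{document}
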